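\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{n-1}}
\DeclareMathOperator{\osc}{osc}

\begin{document}
\title[On the homothety conjecture near density one half]{On the homothety conjecture near density one half and optimal stability in the fifth Busemann--Petty problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The floating body $K_\delta$ is what remains of a convex body $K\subset\R^n$ after all caps of volume $\delta|K|$ have been cut off. The homothety conjecture for origin-symmetric bodies states that $K_\delta$ can be a dilate of $K$ only if $K$ is an ellipsoid. In every dimension $n\ge3$ we prove it for all $\delta$ in an interval $[\delta_n,1/2)$ which does not depend on the body. No smoothness and no closeness to a ball are assumed.

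We show, moreover, that the distance from $K$ to the class of ellipsoids is bounded by a constant multiple of the distance between the shapes of $K$ and $K_\delta$. The limit case $\delta=1/2$ is a global stability estimate, with the best possible exponent, for the fifth problem of Busemann and Petty. The proof combines the recent qualitative solution of that problem by S.~Shao with a linear estimate near the ball, which we establish for all densities.
\end{abstract}
\maketitle

\emph{Keywords:} floating body, homothety conjecture, Busemann--Petty problems, spherical Radon transform, stability

\section{Introduction}

\subsection{Formulation of the problem and the main results}

Let $K\subset\R^n$ be a convex body of volume $|K|$ and let $0<\delta<1/2$. The \emph{floating body} $K_\delta$ is the intersection of all closed half-spaces whose complements contain at most the fraction $\delta$ of the volume of $K$ \cite{BL,SW90}. The number $\delta$ is called the density. Every floating body of an ellipsoid is homothetic to it. The homothety conjecture, which goes back to Sch\"utt and Werner \cite{SW94}, concerns the converse: \emph{if $K_\delta$ is homothetic to $K$ for one value of $\delta$, must $K$ be an ellipsoid?}

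Sch\"utt and Werner obtained this conclusion from homothety along a sequence $\delta_j\to0$. Stancu \cite{St} and Werner and Ye \cite{WY} obtained it for sufficiently smooth bodies when $\delta$ lies below a threshold depending on the body; the paper \cite{WY} also treats the unit balls of $\ell_p^n$. Alfonseca, Nazarov, Ryabogin, Stancu and Yaskin \cite{ANRSY} constructed non-symmetric counterexamples in the plane and proved the conjecture for symmetric planar bodies close to a disk. The recent preprint \cite{Planar} treats symmetric planar bodies and bodies of revolution.

We consider arbitrary origin-symmetric bodies in dimensions $n\ge3$, and densities close to $1/2$. For a function $\varphi$ on the unit sphere $\Sph$ write $\osc\varphi=\sup\varphi-\inf\varphi$. For convex bodies $K,L$ with the origin in their interiors and with support functions $h_K,h_L$, put
\[
d(K,L)=\osc\log\frac{h_K}{h_L}
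=\min\Big\{\log\frac ba:\ aL\subset K\subset bL,\ a,b>0\Big\}.
\]
This quantity vanishes exactly when $K$ is a dilate of $L$. Let
\[
\Delta(K)=\min_E d(K,E),
\]
where $E$ runs over the ellipsoids centered at the origin. For $K=-K$, the number $\Delta(K)$ is the logarithm of the Banach--Mazur distance from $K$ to the Euclidean unit ball $B$.

\begin{theorem}\label{T:Main}
For every $n\ge3$ there are $\delta_n\in(0,1/2)$ and $C_n>0$ such that
\[
\Delta(K)\le C_n\,d(K,K_\delta)
\]
for all origin-symmetric convex bodies $K\subset\R^n$ and all $\delta\in[\delta_n,1/2)$. In particular, if $K_\delta$ is homothetic to $K$ for one such $\delta$, then $K$ is an ellipsoid.
\end{theorem}

The constant stays bounded as $\delta\to1/2$, although $K_\delta$ shrinks to a point. The limiting shape of $K_\delta$ is determined by the central section function $A_K(u)=\mathrm{Vol}_{n-1}(K\cap u^\perp)$, and the estimate takes the following form.

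\begin{theorem}\label{T:BP}
For every $n\ge3$ there is $C_n>0$ such that every convex body $K\subset\R^n$ with the origin in its interior satisfies
\begin{equation}\label{E:BP}
\Delta(K)\le C_n\log\frac{\max_{\Sph}h_KA_K}{\min_{\Sph}h_KA_K}.
\end{equation}
\end{theorem}

Both estimates have the optimal order: the reverse inequalities, with other constants, hold for all symmetric bodies close to an ellipsoid (Theorem \ref{T:Local} below).

Theorem \ref{T:Main} does not settle the symmetric homothety conjecture in full. Our argument gives no global statement for intermediate densities, and it does not produce numerical values of $\delta_n$ and $C_n$.

\subsection{The fifth Busemann--Petty problem}

Busemann and Petty \cite[Problem 5]{BP} asked whether ellipsoids are the only symmetric convex bodies for which $h_KA_K$ is constant. In the plane they are not, as the regular hexagon shows. For $n\ge3$, Alfonseca, Nazarov, Ryabogin and Yaskin \cite{ANRY} gave a positive answer in a Banach--Mazur neighborhood of the ball. The general case is the subject of a recent preprint by Shao.

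\begin{theorem}[{\cite[Theorem 1.1]{Shao}}]\label{T:Shao}
Let $n\ge3$ and let $K\subset\R^n$ be a convex body with the origin in its interior. If $h_KA_K$ is constant on $\Sph$, then $K$ is an ellipsoid centered at the origin.
\end{theorem}

The proof of this theorem is computer-assisted. We use it once, in Section \ref{S:global}, and Theorems \ref{T:Main} and \ref{T:BP} depend on it. Our local Theorem \ref{T:Local} does not.

The earlier result closest to \eqref{E:BP} is \cite[Theorem 1.2]{Shao}. It applies to symmetric bodies near the ball in dimensions $n\ge6$. It bounds an $L^2$ deviation from the ball by the square root of the oscillation of $h_KA_K$, with an explicit constant. Estimate \eqref{E:BP} is global, holds for all $n\ge3$, controls the uniform deviation, and is linear.

Our starting point is the same as in \cite{ANRY} and in the work of Fish, Nazarov, Ryabogin and Zvavitch \cite{FNRZ} on intersection bodies. One linearizes at the ball and finds that only spherical harmonics of degree two are neutral. The idea of comparing the radial and the support functions by means of local averages is also borrowed from \cite{ANRY}. The additional difficulty in a linear estimate for $\Delta(K)$ is that the spherical Radon transform, while compact in $L^2$, is not compact in the uniform norm. We get around this by using the equation twice, since the square of the transform has an integrable kernel.

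Section \ref{S:Prelim} introduces the averaging operators and the defect, and contains two geometric lemmas. The theorems are proved in Section \ref{S:Proof}. Some comments are collected in Section \ref{S:Remarks}.

\section{Preliminaries}\label{S:Prelim}

From now on $n\ge3$. We write $\kappa_m$ for the volume of the unit ball in $\R^m$, $d\theta$ for the surface measure on $\Sph$, and $\rho_K$ for the radial function of $K$.

\subsection{Averages over equatorial bands}

For $|\tau|<1$ let $P_\tau\varphi(u)$ be the mean value of $\varphi$ over $\{\theta\in\Sph:\theta\cdot u=\tau\}$. Thus $P_0$ is the normalized spherical Radon transform. For $0<\lambda<1$ define
\begin{equation}\label{E:T}
T_\lambda\varphi(u)=\frac{1}{2\kappa_{n-1}\lambda(1-\lambda^2)^{\frac{n-1}2}}
\int\limits_{|\theta\cdot u|\le\lambda}\varphi(\theta)\,d\theta .
\end{equation}
Slicing the band gives
\begin{equation}\label{E:TP}
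T_\lambda=\frac{n-1}{2(1-\lambda^2)^{\frac{n-1}2}}
\int_{-1}^1(1-\lambda^2\tau^2)^{\frac{n-3}2}P_{\lambda\tau}\,d\tau ,
\end{equation}
and this formula also defines $T_0=(n-1)P_0$.

Fix $\lambda_0\in(0,1)$. For $0\le\lambda\le\lambda_0$ the operators $T_\lambda$ preserve positivity, and their norms in $C(\Sph)$ and $L^2(\Sph)$ do not exceed
\[
\Lambda=(n-1)(1-\lambda_0^2)^{-\frac{n-1}2}.
\]
If $\varphi$ is continuous, then $T_\lambda\varphi$ depends continuously on $\lambda$ in the uniform norm. By the Funk--Hecke theorem \cite{Gr}, $T_\lambda$ acts on spherical harmonics of degree $k$ as multiplication by a number $\mu_k(\lambda)$, which is continuous in $\lambda$.

\begin{lemma}\label{L:T}
Let $\lambda_j\to\lambda$ in $[0,\lambda_0]$.

\emph{(a)} If $q\in L^2(\Sph)$ is even and $q+T_\lambda q$ is constant, then $q$ is the restriction to $\Sph$ of a quadratic form.

\emph{(b)} If even functions $\varphi_j$ converge to $\varphi$ weakly in $L^2$, then $T_{\lambda_j}\varphi_j\to T_\lambda\varphi$ in the norm of $L^2$.

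\emph{(c)} If continuous functions $\varphi_j$ are uniformly bounded and tend to zero in $L^1$, then $T_{\lambda_j}^2\varphi_j\to0$ uniformly.
\end{lemma}

\begin{proof}
We first estimate $\mu_k(\lambda)$ for even $k\ge2$ and $\lambda>0$. The polynomial $Y(x)=(x_1+ix_2)^k$ is harmonic and $Y(e_1)=1$, so $\mu_k(\lambda)=T_\lambda Y(e_1)$. The flux of $\nabla Y$ through the boundary of $B\cap\{|x_1|\le\lambda\}$ is zero. On the spherical part of this boundary the normal derivative is $kY$. Each of the two flat parts contributes $k\int_D(\lambda+ix_2)^{k-1}dx_2\dots dx_n$, where $D\subset\R^{n-1}$ is the centered ball of radius $\sqrt{1-\lambda^2}$. Hence, by \eqref{E:T},
\begin{equation}\label{E:mu}
\mu_k(\lambda)=-\frac1\lambda\,\mathbb{E}\big(\lambda+i\sqrt{1-\lambda^2}\,\xi\big)^{k-1},
\end{equation}
where the random variable $\xi$ has density proportional to $(1-\xi^2)^{\frac{n-2}2}$ on $[-1,1]$. In particular, $\mu_2(\lambda)=-1$.

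The variable $\xi$ is distributed as the first coordinate of a uniform point of $\mathbb{S}^n\subset\R^{n+1}$. Project this point onto $\R^3$. The projection has length $R\in(0,1)$ almost surely, because $n+1\ge4$. Its direction is uniform on $\mathbb{S}^2$ and independent of $R$. Thus $\xi=R\xi_0$, with $\xi_0$ uniform on $[-1,1]$ and independent of $R$. Write
\[
\lambda=a\cos\vartheta,\qquad \sqrt{1-\lambda^2}\,R=a\sin\vartheta,\qquad a>0,\quad 0<\vartheta<\frac\pi2 .
\]
For fixed $R$, the expectation in \eqref{E:mu} equals $a^{k-1}\sin k\vartheta/(k\sin\vartheta)$. Since $k$ is even, $|\sin k\vartheta|\le\frac k2\sin2\vartheta$, and the last expression has modulus at most $\lambda a^{k-2}$. Therefore
\begin{equation}\label{E:gap}
|\mu_k(\lambda)|\le\mathbb{E}\big(\lambda_0^2+(1-\lambda_0^2)R^2\big)^{\frac{k-2}2}.
\end{equation}
By continuity this holds for $\lambda=0$ as well.

The right hand side of \eqref{E:gap} is less than $1$ for $k\ge4$. Hence the function $q$ in (a) has components of degrees $0$ and $2$ only, which proves (a). The right hand side of \eqref{E:gap} also tends to zero as $k\to\infty$. Together with the continuity of each $\mu_k$, this proves (b).

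To prove (c), fix $u\in\Sph$ and let $|\tau|,|\tau'|\le\lambda_0$. Then $P_\tau P_{\tau'}\varphi(u)=\int\varphi\,d\nu_{\tau,\tau'}$, where $\nu_{\tau,\tau'}$ is a probability measure invariant under the rotations fixing $u$. Under this measure the coordinate $\theta\cdot u$ is distributed as
\[
\tau\tau'+\sqrt{(1-\tau^2)(1-\tau'^2)}\;\zeta ,
\]
where $\zeta$ is the first coordinate of a uniform point of $\mathbb{S}^{n-2}$. Since $n\ge3$, the variable $\zeta$ has a density. Translations and dilations act continuously in $L^1(\R)$. Hence $\nu_{\tau,\tau'}$ has a density which depends continuously on $(\tau,\tau')$ as an element of $L^1(\Sph)$.

These densities form a compact, and therefore uniformly integrable, subset of $L^1(\Sph)$. A change of $u$ only rotates them. It follows that $P_\tau P_{\tau'}\varphi_j(u)\to0$ uniformly in $u,\tau,\tau'$. Now (c) follows from \eqref{E:TP}.
\end{proof}

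\subsection{The defect}

Let $K=-K$. The volume of the part of $K$ lying in a central slab is
\begin{equation}\label{E:W}
W_K(u,t)=\big|K\cap\{|x\cdot u|\le t\}\big|
=\frac1n\int\limits_{\Sph}\min\Big(\rho_K(\theta),\frac{t}{|\theta\cdot u|}\Big)^n d\theta .
\end{equation}
This function of $t$ is continuous and strictly increasing on $[0,h_K(u)]$, and $W_K(u,t)/t\to2A_K(u)$ as $t\to0$. Formula \eqref{E:W} shows that
\begin{equation}\label{E:compare}
e^{-\varepsilon}L\subset K\subset e^{\varepsilon}L
\quad\Longrightarrow\quad
e^{-n\varepsilon}W_L\le W_K\le e^{n\varepsilon}W_L .
\end{equation}

For $0<s<1$ let $t_{K,s}(u)$ be the solution of $W_K(u,t)=s|K|$. Put
\[
H_{K,s}(u)=\frac{t_{K,s}(u)}s,\qquad
H_{K,0}(u)=\lim_{s\to0}H_{K,s}(u)=\frac{|K|}{2A_K(u)},
\]
and define the \emph{defect}
\[
\eta_s(K)=\osc\log\frac{H_{K,s}}{h_K},\qquad 0\le s<1 .
\]

By a theorem of Meyer and Reisner \cite{MR}, if $K$ is origin-symmetric and $0<\delta<1/2$, then every hyperplane cutting off the volume $\delta|K|$ from $K$ supports $K_\delta$. In other words, $h_{K_\delta}=t_{K,1-2\delta}$. Thus
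\begin{equation}\label{E:eta}
\eta_{1-2\delta}(K)=d(K,K_\delta),\qquad \eta_0(K)=\osc\log(h_KA_K).
\end{equation}

Extend $H_{K,s}$ to $\R^n$ by homogeneity of degree one. Then $H_{\Phi K,s}(u)=H_{K,s}(\Phi^tu)$ for $\Phi\in GL(n)$; this is clear for $s>0$ and passes to the limit $s=0$. The support function transforms in the same way. Hence $\eta_s(K)$, like $\Delta(K)$, is invariant under invertible linear maps.

We will also need the following semicontinuity. If symmetric bodies $K_j$ converge to a convex body $K$ in the Hausdorff metric and $s_j\to s$ in $[0,1)$, then
\begin{equation}\label{E:lsc}
\eta_s(K)\le\liminf_{j\to\infty}\eta_{s_j}(K_j).
\end{equation}
It suffices to check that $H_{K_j,s_j}(u)\to H_{K,s}(u)$ for each $u$. Along the indices with $s_j=0$ this is obvious. Along the others, \eqref{E:compare} shows that the numbers $t_j=t_{K_j,s_j}(u)$ satisfy $W_K(u,t_j)/(s_j|K|)\to1$. If $s>0$, this gives $t_j\to t_{K,s}(u)$. If $s=0$, it gives $t_j\to0$ and then $t_j/s_j\to|K|/(2A_K(u))$.

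\subsection{Two lemmas}

In both lemmas $K$ is an origin-symmetric convex body such that
\begin{equation}\label{E:near}
e^{-\varepsilon}B\subset K\subset e^{\varepsilon}B ,\qquad\varepsilon>0 .
\end{equation}
We set
\[
f=\log\rho_K,\qquad g=\log h_K .
\]
These functions are even and continuous, and $-\varepsilon\le f\le g\le\varepsilon$.

For the ball, the slab volume does not depend on $u$:
\[
W_B(t)=2\kappa_{n-1}\int_0^t(1-\tau^2)^{\frac{n-1}2}d\tau,\qquad 0\le t\le1 .
\]
Define $\lambda(s)\in[0,1)$ by $W_B(\lambda(s))=s|B|$. The first lemma linearizes the defect, with an error that is uniform down to $s=0$.

\begin{lemma}\label{L:linear}
Let $0<s_0<1$. There are $\varepsilon_0,C>0$, depending only on $n$ and $s_0$, such that \eqref{E:near} with $\varepsilon\le\varepsilon_0$ implies
\[
\big|\eta_s(K)-\osc\big(g+T_{\lambda(s)}f\big)\big|\le C\varepsilon^2,\qquad 0\le s\le s_0 .
\]
\end{lemma}

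\begin{proof}
All constants below depend only on $n$ and $s_0$. Write $\lambda=\lambda(s)$. It is enough to show that
\begin{equation}\label{E:lin}
\osc\big(\log H_{K,s}+T_\lambda f\big)\le C\varepsilon^2 .
\end{equation}
We may assume that $s>0$, since the case $s=0$ follows by letting $s\to0$.

Fix $u$, and write $t=t_{K,s}(u)=\lambda e^{v}$. By \eqref{E:compare},
\[
\big|\log W_B(t)-\log W_B(\lambda)\big|\le2n\varepsilon .
\]
Let $\lambda_1=(1+\lambda(s_0))/2$. If $\varepsilon_0$ is small, the last inequality forces $t<\lambda_1$. On $(0,\lambda_1]$ the derivative of $\log W_B(t)$ with respect to $\log t$ is at least $(1-\lambda_1^2)^{\frac{n-1}2}$. Hence $|v|\le C_1\varepsilon$.

Now compare the integrands in \eqref{E:W} for $K$ and for $B$, at this value of $t$. Put $C_2=C_1+1$. Where $|\theta\cdot u|\le\lambda e^{-C_2\varepsilon}$, their difference is $\rho_K^n-1=nf+O(\varepsilon^2)$; this set has area $O(\lambda)$. Where $|\theta\cdot u|\ge\lambda e^{C_2\varepsilon}$, they coincide. The remaining set has area $O(\varepsilon\lambda)$, and on it both the difference and $f$ are $O(\varepsilon)$. Consequently,
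\[
W_K(u,t)-W_B(t)=\int\limits_{|\theta\cdot u|\le\lambda}f\,d\theta+O(\varepsilon^2\lambda)
=\lambda W_B'(\lambda)\,T_\lambda f(u)+O(\varepsilon^2\lambda).
\]
Taylor's formula gives
\[
W_B(t)-W_B(\lambda)=\lambda W_B'(\lambda)\,v+O(\varepsilon^2\lambda).
\]
Add these two relations and divide by $\lambda W_B'(\lambda)$, noting that $W_B'(\lambda)$ is bounded away from zero. The result is
\[
v+T_\lambda f(u)=\frac{s(|K|-|B|)}{\lambda W_B'(\lambda)}+O(\varepsilon^2).
\]
The first term on the right does not depend on $u$, and $\log H_{K,s}(u)=v+\log(\lambda/s)$. This proves \eqref{E:lin}.
\end{proof}

The linearized expression contains both $f$ and $g$, and their difference can be of the order $\varepsilon$ at some points. The second lemma controls $f$ by averages of $g$ at the scale $\sqrt\varepsilon$. Let $M_\varepsilon\varphi(\theta)$ be the mean value of $\varphi$ over the spherical cap with center $\theta$ and geodesic radius $3\sqrt\varepsilon$. The operator $M_\varepsilon$ preserves positivity, integrals and constants. It commutes with every $T_\lambda$, because both act as scalars on the spherical harmonics of each degree.

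\begin{lemma}\label{L:convex}
Assume \eqref{E:near} with $\varepsilon\le1/16$, and put $F=f/\varepsilon$, $G=g/\varepsilon$. Let $\varphi\in C(\Sph)$ have modulus of continuity $\omega_\varphi$ in the geodesic distance. Then, for every $\gamma\in(0,1)$,
\begin{equation}\label{E:convex}
|F-\varphi|\le\gamma+C_\gamma\big(M_\varepsilon|G-\varphi|+\omega_\varphi(3\sqrt\varepsilon)\big)
\quad\text{on }\Sph ,
\end{equation}
where $C_\gamma$ depends only on $n$ and $\gamma$.
\end{lemma}

\begin{proof}
Put $r=\sqrt\varepsilon$. Let $u$ be an exterior unit normal to $K$ at the boundary point $x=\rho_K(\theta)\theta$, and let $\alpha$ be the angle between $u$ and $\theta$. Then $h_K(u)=\rho_K(\theta)\cos\alpha$, so $\cos\alpha\ge e^{-2\varepsilon}$. Since $\cos\alpha\le e^{-\alpha^2/2}$ on $[0,\pi/2]$, we obtain
\begin{equation}\label{E:between}
\alpha\le2r,\qquad G(u)\le F(\theta)\le G(\theta).
\end{equation}
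If $h_K$ is differentiable at $u$, its spherical gradient there is the component of $x$ orthogonal to $u$. Thus $|\nabla g(u)|=\tan\alpha\le3r$. As $g$ is Lipschitz, it follows that $G$ has Lipschitz constant at most $3/r$.

Fix $\theta$ and put $a=\varphi(\theta)$. Let $w$ be any point at distance at most $2r$ from $\theta$. On the cap with center $w$ and radius $\gamma r/3$ we have $|G-G(w)|\le\gamma$. This cap lies in the cap with center $\theta$ and radius $3r$, and occupies at least a fraction $1/C_\gamma$ of it. Averaging over the smaller cap gives
\[
|G(w)-a|\le\gamma+C_\gamma M_\varepsilon|G-a|(\theta).
\]
Apply this to $w=u$ and to $w=\theta$. By \eqref{E:between}, the same bound holds for $|F(\theta)-a|$. Finally,
$M_\varepsilon|G-a|(\theta)\le M_\varepsilon|G-\varphi|(\theta)+\omega_\varphi(3r)$.
\end{proof}

\section{Proofs of Theorems \ref{T:Main} and \ref{T:BP}}\label{S:Proof}

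We treat bodies close to an ellipsoid first, and then reduce the general case to this one.

\subsection{The case of bodies close to an ellipsoid}

Here the density need not be close to $1/2$.

\begin{theorem}\label{T:Local}
Let $n\ge3$ and $0<s_0<1$. There are $c,C>0$, depending only on $n$ and $s_0$, such that
\[
C^{-1}\Delta(K)\le\eta_s(K)\le C\Delta(K)
\]
for all $s\in[0,s_0]$ and all origin-symmetric convex bodies $K\subset\R^n$ with $\Delta(K)\le c$.
\end{theorem}

\begin{proof}
Set $\lambda_0=\lambda(s_0)$. If $\Delta(K)=0$, then $K$ is an ellipsoid and $\eta_s(K)=0$. Otherwise a linear map brings $K$ to the position \eqref{E:near} with $2\varepsilon=\Delta(K)$. For small $\varepsilon$, Lemma \ref{L:linear} then gives $\eta_s(K)\le2(1+\Lambda)\varepsilon+C\varepsilon^2$, which is the upper bound.

Suppose that the lower bound fails for every choice of $c$ and $C$. Then there are $s_j\in[0,s_0]$ and symmetric bodies $K_j$ such that
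\begin{equation}\label{E:contra}
e^{-\varepsilon_j}B\subset K_j\subset e^{\varepsilon_j}B,\qquad
0<2\varepsilon_j=\Delta(K_j)\to0,\qquad
\frac{\eta_{s_j}(K_j)}{\varepsilon_j}\to0 .
\end{equation}
Put
\[
F_j=\frac{\log\rho_{K_j}}{\varepsilon_j},\qquad
G_j=\frac{\log h_{K_j}}{\varepsilon_j},\qquad
\mathcal T_j=T_{\lambda(s_j)},\qquad \mathcal M_j=M_{\varepsilon_j}.
\]
The functions $F_j,G_j$ are even and bounded by $1$ in modulus. Below, $o(1)$ denotes a function tending to zero uniformly on $\Sph$. Lemma \ref{L:linear} and \eqref{E:contra} give
\begin{equation}\label{E:equation}
G_j+\mathcal T_jF_j=c_j+o(1)
\end{equation}
with a bounded sequence of constants $c_j$. Passing to a subsequence, we may assume that $c_j\to c_*$, that $\lambda(s_j)\to\lambda$, and that $F_j\to F_*$ weakly in $L^2$.

\smallskip
\emph{Step 1: the limit is a quadratic form.}
By \eqref{E:equation} and Lemma \ref{L:T}(b),
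\[
G_j\to q:=c_*-T_\lambda F_*\quad\text{in }L^2 .
\]
Integrate \eqref{E:convex} over the sphere. With $\|\cdot\|_1$ taken with respect to the normalized surface measure, we get
\[
\limsup_{j\to\infty}\|F_j-q\|_1\le\gamma+(C_\gamma+1)\|q-\varphi\|_1
\]
for every continuous $\varphi$ and every $\gamma\in(0,1)$. Let first $\varphi\to q$ in $L^1$, and then $\gamma\to0$. This shows that $F_j\to q$ in $L^1$, so $F_*=q$ and
\begin{equation}\label{E:q}
q+T_\lambda q=c_* .
\end{equation}
By Lemma \ref{L:T}(a), $q$ is a quadratic form. In particular, it is continuous.

\smallskip
\emph{Step 2: the convergence of $G_j$ is uniform.}
The functions $D_j=|G_j-q|$ are continuous, uniformly bounded, and tend to zero in $L^1$. Since $\mathcal T_jq\to T_\lambda q$ uniformly, subtracting \eqref{E:q} from \eqref{E:equation} gives
\[
D_j\le\mathcal T_j|F_j-q|+o(1).
\]
Insert here \eqref{E:convex} with $\varphi=q$, and use that $\mathcal T_j$ and $\mathcal M_j$ commute. For each fixed $\gamma$ we obtain
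\begin{equation}\label{E:once}
D_j\le\Lambda\gamma+C_\gamma\,\mathcal M_j\mathcal T_jD_j+o(1).
\end{equation}
Applying the positive operator $\mathcal T_j$ to this inequality yields
\begin{equation}\label{E:twice}
\mathcal T_jD_j\le\Lambda^2\gamma+C_\gamma\,\mathcal M_j\mathcal T_j^2D_j+o(1).
\end{equation}
By Lemma \ref{L:T}(c), $\mathcal T_j^2D_j\to0$ uniformly, and $\mathcal M_j$ does not increase the uniform norm. Since $\gamma$ is arbitrary, \eqref{E:twice} shows that $\mathcal T_jD_j\to0$ uniformly. In the same way, \eqref{E:once} now shows that $D_j\to0$ uniformly.

\smallskip
\emph{Step 3: a closer ellipsoid.}
For large $j$ the quadratic form $|u|^2+2\varepsilon_jq(u)$ is positive definite. Its square root is the support function of a centered ellipsoid $E_j$, and $\log h_{E_j}=\varepsilon_jq+O(\varepsilon_j^2)$ on $\Sph$. Therefore
\[
2\varepsilon_j=\Delta(K_j)\le d(K_j,E_j)\le2\varepsilon_j\max_{\Sph}D_j+O(\varepsilon_j^2).
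\]
After division by $\varepsilon_j$, this contradicts Step 2.
\end{proof}

\subsection{The general case}\label{S:global}

Let $c,C$ be the constants of Theorem \ref{T:Local} for $s_0=1/2$. We claim that there are $s_*\in(0,1/2]$ and $m>0$, depending only on $n$, such that
\begin{equation}\label{E:far}
\eta_s(K)\ge m\qquad\text{whenever}\quad K=-K,\quad\Delta(K)\ge c,\quad0\le s\le s_* .
\end{equation}
Otherwise there are $s_j\to0$ and symmetric bodies $K_j$ with $\Delta(K_j)\ge c$ and $\eta_{s_j}(K_j)\to0$. By John's theorem and linear invariance we may assume that $B\subset K_j\subset\sqrt n\,B$. By Blaschke's selection theorem we may also assume that $K_j$ converge to a symmetric convex body $K$.

From \eqref{E:lsc} we get $\eta_0(K)=0$, which means that $h_KA_K$ is constant. By Theorem \ref{T:Shao}, $K$ is a centered ellipsoid. But then $\Delta(K_j)\le d(K_j,K)\to0$. This contradiction proves \eqref{E:far}.

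John's theorem also gives $\Delta(K)\le\frac12\log n$ for every symmetric $K$. Combining this with \eqref{E:far} and Theorem \ref{T:Local}, we find that
\begin{equation}\label{E:final}
\Delta(K)\le C'\eta_s(K),\qquad C'=\max\Big(C,\frac{\log n}{2m}\Big),
\end{equation}
for all origin-symmetric convex bodies $K$ and all $s\in[0,s_*]$.

By \eqref{E:eta}, inequality \eqref{E:final} for $s>0$ is the estimate of Theorem \ref{T:Main}, with $\delta_n=(1-s_*)/2$. If $K_\delta$ is homothetic to $K$, then it is a dilate of $K$, because both bodies are centered at the origin. Hence $d(K,K_\delta)=0$ and $K$ is an ellipsoid. This proves Theorem \ref{T:Main}.

For $s=0$, inequality \eqref{E:final} is Theorem \ref{T:BP} for symmetric bodies. Let now $K$ be any convex body with the origin in its interior, and put $\eta=\osc\log(h_KA_K)$. Since $A_K$ is even, $h_K(-u)\le e^\eta h_K(u)$ for all $u$. The symmetric body $L=\mathrm{conv}(K\cup(-K))$ therefore satisfies $K\subset L\subset e^\eta K$. It follows that
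\[
h_KA_K\le h_LA_L\le e^{n\eta}h_KA_K ,
\]
and so $\eta_0(L)\le(n+1)\eta$. Finally,
\[
\Delta(K)\le d(K,L)+\Delta(L)\le\big(1+(n+1)C'\big)\eta ,
\]
which proves Theorem \ref{T:BP}. \qed

\section{Concluding remarks}\label{S:Remarks}

\begin{itemize}
\item The estimates of Theorems \ref{T:Main} and \ref{T:BP} are false in the plane. If $K$ is a centered regular hexagon, then $h_KA_K$ is constant and $d(K,K_\delta)\to0$ as $\delta\to1/2$, while $\Delta(K)>0$.

\item The argument of Section \ref{S:global} can be run at any density. Suppose that, for some $\delta\in(0,1/2)$, ellipsoids are the only origin-symmetric bodies in $\R^n$ homothetic to $K_\delta$. Use this hypothesis in place of Theorem \ref{T:Shao}, and take $s_0>1-2\delta$ in Theorem \ref{T:Local}. Then the linear estimate follows for all densities in a neighborhood of $\delta$. Thus the set of densities for which the symmetric homothety conjecture holds in $\R^n$, $n\ge3$, is open, and on this set the conjecture is automatically linearly stable.

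\item By Busemann's theorem \cite{Bu}, for $K=-K$ the function $1/A_K$ is the support function of a convex body $I$, the polar of the intersection body of $K$. Up to a dilation, $I$ is the isoperimetrix for the Busemann surface area in the normed space with unit ball $K$. Theorem \ref{T:BP} reads $\Delta(K)\le C_n\,d(K,I)$. So a normed space of dimension $n\ge3$ whose unit ball is close to a dilate of its isoperimetrix is, up to a constant factor, equally close to a Euclidean space.

\item The dependence of $\delta_n$ and $C_n$ on the dimension is lost in the compactness arguments. We do not know how fast the best constant in \eqref{E:BP} grows with $n$.
\end{itemize}

\end{document}
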